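\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\title{A short proof of the Maillot--R\"ossler theorem on the torsion
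of Chern classes of Gauss--Manin bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maillot and R\"ossler conjectured that an explicit integer $N_t$ kills the
$t$-th Chern class of the Gauss--Manin bundles of a semistable fibration, and
they established eight consequences of their conjecture. We prove all eight
without reduction modulo $p$. Five of them follow from a single statement: the
conjecture holds in integral Deligne cohomology.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero. Consider smooth
quasi-projective $K$-schemes $X$ and $Y$, with normal crossings divisors
$D\subset X$ and $E\subset Y$, and a projective morphism $f:X\to Y$ which is
semistable for these divisors (see subsection \ref{ss}). The relative
logarithmic de Rham complex defines vector bundles
\[
\cH^j:=R^jf_*\big(\Omega^\bullet_{X/Y}(\log)\big)\qquad(j\geqslant0)
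\]
on $Y$, the logarithmic Gauss--Manin bundles. Put $N_0:=0$, put $N_t:=2$ for odd
$t$, and for even $t>0$ put
\[
N_t:=2\prod_{p\ \mathrm{prime},\ p-1\mid t}p^{\ord_p(t)+1}.
\]
This article concerns the evidence given in \cite{MR} for the following
statement.

\begin{conjecture}[Maillot, R\"ossler]\label{conj}
For all $j,t\geqslant0$, the class $N_t\,c_t(\cH^j)$ is zero in the Chow group
$\CH^t(Y)$.
\end{conjecture}

Several results preceded the conjecture. For smooth $f$, Grothendieck \cite{Gr}
obtained the bound in cohomology, and the Cheeger--Simons classes of $\cH^j$ are
torsion by the appendix of Corlette and Esnault to \cite{Bi} (see also Reznikov
\cite{Re}). Fulton and MacPherson \cite{FM} treated \'etale $f$. The Chern
classes of $\cH^1$ of positive degree are torsion by van der Geer \cite{vdG} for
smooth $f$, and by Esnault and Viehweg \cite{EV2} in general. More recently,
Iyer and Simpson \cite{IS2}, continuing \cite{IS1}, extended Reznikov's torsion
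theorem to canonical extensions across a simple normal crossings divisor in a
projective manifold. Their argument does not bound the order of the secondary
classes. For smooth $f$ and even $t$, Bishop and Zeng \cite{BZ} have used
motivic homotopy theory to replace $N_t$ by $N_t/2$ in part (d) below.

When $K=\C$, let $\cl:\CH^t(Y)\to H^{2t}(Y(\C),\Z)$ be the cycle class. When $Y$
is projective, let $\alb$ be the Albanese map on zero-cycles of degree zero, and
let
\[
\lambda^t:\CH^t(Y)_{\rm tors}\to
\bigoplus_{l\ \rm prime}H^{2t-1}_{\rm et}(Y,\Q_l/\Z_l(t))
\]
be Bloch's map \cite{Bl}. We shall prove \cite[Th.~1.2]{MR}, which reads as
follows.

\begin{theorem}[Maillot, R\"ossler]\label{main}
Let $j,t\geqslant0$ and $d:=\dim Y$.
\begin{description}
\item[(a)] If $K=\C$, then $\cl(N_t\,c_t(\cH^j))=0$.
\item[(b)] If $Y$ is projective, then $\alb(N_d\,c_d(\cH^j))=0$ in $\Alb(Y)(K)$.
\item[(c)] If $Y$ is projective and $c_d(\cH^j)$ is torsion, then
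$N_d\,c_d(\cH^j)=0$.
\item[(d)] If $D$ and $E$ have smooth irreducible components, then
$N_t\,c_t\big(\sum_i(-1)^i\cH^i\big)=0$.
\item[(e)] One has $N_t\,c_t(\cH^0)=0$. If $D$ and $E$ have smooth irreducible
components and $f$ has one-dimensional fibres, then $N_t\,c_t(\cH^j)=0$.
\item[(f)] If $K=\C$, $f$ is smooth and $R^jf(\C)_*\Q$ has finite monodromy, then
$N_t\,c_t(\cH^j)=0$.
\item[(g)] If $Y$ is projective and $c_t(\cH^j)$ is torsion, then
$\lambda^t(N_t\,c_t(\cH^j))=0$.
\item[(h)] If $Y$ is projective and $c_2(\cH^j)$ is torsion, then
$N_2\,c_2(\cH^j)=0$.
\end{description}
\end{theorem}

Parts (a), (b), (c), (g) and (h) will come from one stronger result, which does
not involve a fibration and appears to be new.

\begin{theorem}\label{key}
Let $E$ be a normal crossings divisor in a connected complex manifold $M$. Let
$V$ be a local system of finite-dimensional $\Q$-vector spaces on
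$M\setminus E$, with unipotent local monodromy along $E$, and let $\overline V$
be its canonical extension to a holomorphic bundle on $M$. If $V\simeq V^\vee$,
then for all $t\geqslant1$
\[
N_t\,c_t^{\cD}(\overline V)=0\quad\text{in }H^{2t}_{\cD}(M,\Z(t)).
\]
\end{theorem}

The idea is that the transition matrices of $\overline V$ are polynomials, with
rational coefficients, in functions $\frac1{2\pi i}\log u$ with $u$ a unit. If
we regard these functions as indeterminates, $\overline V$ becomes a bundle over
a sheaf of polynomial rings over $\Q$ (Lemma \ref{poly}). The homology of $\GL$
does not see the indeterminates, so $c_t^{\cD}(\overline V)$ is pulled back from
a universal class on the discrete group $\GL(\Q)$. After multiplication by $N_t$
this class has the form $b-b\circ\iota$, where $\iota$ is duality (Lemma
\ref{univ}). It therefore vanishes on a self-dual bundle.

In \cite{MR}, each of (a), (b) and (g) is proved by reducing modulo almost all
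primes, applying the logarithmic Cartier isomorphism, and returning to
characteristic zero by a method of its own. Part (a) uses generic base change.
Part (b) uses the relative Picard scheme and Pink's theorem \cite{Pi} on
reductions of points of abelian varieties. Part (g) uses specialization and
rigidity for torsion cycles. None of this is needed here. In its place we use two
classical facts on the homology of $\GL$, due to Quillen and to Borel. The
passage from (b) to (c) and from (g) to (h) is that of \cite{MR}. For (d), (e)
and (f) we keep the method of \cite{MR}, based on Adams operations and inspired
for (d) by \cite{EV2}, and only shorten the computations.

{\bf Remark (1).} Homotopy invariance of $K$-theory was applied to canonical
extensions by Iyer and Simpson, following a letter of Deligne reproduced in
\cite{IS1}. In \cite{IS2} they construct a map to $B\GL^+$ from monodromy weight
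filtrations and iterated Rees modules. Lemma \ref{poly} takes the place of that
construction and involves no filtration. Its sheaf of rings resembles the sheaf
$\cO^{\log}$ of Kato and Nakayama \cite{KN}.

{\bf Remark (2).} Lemma \ref{univ} combines two known arguments: Grothendieck's
Galois argument \cite{Gr}, and the use of Borel's theorem to show that secondary
classes are torsion, as in \cite{Re} and the appendix to \cite{Bi}.

Section \ref{rec} collects standard material. Section \ref{proof} begins with the
proof of Theorem \ref{key} and then takes the parts of Theorem \ref{main} in
turn.

{\bf Notation.} We may and do assume that $Y$ is connected and that
$t,d\geqslant1$. We write $\Z(t)=(2\pi i)^t\Z$ and $\GL=\varinjlim_r\GL_r$. The
automorphism $g\mapsto(g^{\top})^{-1}$ of $\GL$ is denoted by $\iota$. Group
homology is that of discrete groups.

\section{Recollections}\label{rec}

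\subsection{Semistable morphisms and canonical extensions}\label{ss}

Semistability means that, in suitable \'etale local coordinates, $f$ is given by
$y_i=\prod_{a\in I_i}x_a$ for disjoint non-empty sets $I_i$, with
$E=\{y_1\cdots y_s=0\}$, $\#I_i=1$ for $i>s$, and $D=f^*E$. In particular $f$ is
flat with geometrically reduced fibres. The terms of
$\Omega^\bullet_{X/Y}(\log)$ are the exterior powers $\omega^p$ of the vector
bundle
\[
\omega:=\Omega^1_X(\log D)/f^*\Omega^1_Y(\log E).
\]
Where $f$ is smooth, this is the usual relative de Rham complex. In relative
dimension one, $\omega$ is the relative dualizing sheaf. The sheaves
$R^qf_*\omega^p$ are locally free, and the spectral sequence
$E_1^{pq}=R^qf_*\omega^p\Rightarrow\cH^{p+q}$ degenerates at $E_1$. These facts
are in \cite{Il}.

Let $V$ be a $\Q$-local system on $M\setminus E$ with unipotent local monodromy,
where $M$ and $E$ are as in Theorem \ref{key}. Take a polydisc $U\subset M$ in
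which $E=\{z_1\cdots z_s=0\}$, and put $\ell_a=\frac1{2\pi i}\log z_a$. The
monodromy around $z_a=0$ acts on the $\Q$-vector space of multivalued sections
of $V$ over $U\setminus E$ as $\exp(L_a)$, where the $L_a$ are commuting
nilpotent endomorphisms. As $v$ runs through a basis of this space, the
single-valued sections
\begin{equation}\label{frame}
\exp\Big(-\sum_a\ell_aL_a\Big)v
\end{equation}
form a frame of the \emph{canonical extension} $\overline V$ on $U$. It is the
only extension of $V\otimes\cO$ on which the connection has logarithmic poles and
nilpotent residues \cite[II, 5.2]{De}.

\begin{theorem}[Katz, Steenbrink]\label{GM}
Let $K=\C$, and let $V$ be the restriction of $R^jf(\C)_*\Q$ to the complement of
$E$. Then $V$ has unipotent local monodromy along $E$, and
$(\cH^j)^{\rm an}\simeq\overline V$.
\end{theorem}

Indeed, the Gauss--Manin connection on $\cH^j$ has logarithmic poles. Nilpotence
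of its residues can be checked on general curves transversal to $E$, where it
holds because the fibres are reduced; see \cite{Ka} or \cite[\S2]{St}. A
treatment over a general base is in \cite{IKN}.

\subsection{The homology of the general linear group}

\begin{theorem}[Quillen]\label{quillen}
If $A$ is a polynomial ring over $\Q$ in any set of variables, then
$H_*(\GL(\Q),\Z)\to H_*(\GL(A),\Z)$ is an isomorphism.
\end{theorem}

For finitely many variables, $B\GL(\Q)^+\to B\GL(A)^+$ is a homotopy equivalence
by \cite[\S6, Th.~8 and Cor.]{Qu}. The general case is a filtered colimit.

\begin{theorem}[Borel]\label{borel}
The automorphism $\iota$ acts on $H_m(\GL(\Q),\Q)$ by $(-1)^m$.
\end{theorem}

We recall how to pass from the usual statement to this one (compare \cite{FH}).
By \cite[7.5 and \S11]{Bo}, for $r\gg m$ the group $H^m(\SL_r(\Z),\R)$ is the
space of invariant $m$-forms on $\SL_r(\R)/\SO_r$. As $\iota$ is $-1$ on the
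tangent space at the origin, it acts on these forms by $(-1)^m$. Under block sum,
$H_*(\GL(\Q),\Q)$ is an algebra generated by the Hurewicz images of the groups
$K_m(\Q)$ \cite[Appendix]{MM}. For $m\geqslant2$, the localization sequence gives
$K_m(\Q)\otimes\Q=K_m(\Z)\otimes\Q$. So this algebra is generated by
$H_1=\Q^\times\otimes\Q$ and the image of $H_*(\SL(\Z),\Q)$. The sign is correct
on these generators, and $\iota$ respects block sums.

\subsection{Chern classes in Deligne cohomology}\label{del}

For a complex manifold $M$, the groups $H^*_{\cD}(M,\Z(t))$ are the
hypercohomology of
\[
\Z(t)_{\cD}=\big(\Z(t)\to\cO\to\Omega^1\to\dots\to\Omega^{t-1}\big).
\]
A holomorphic bundle has classes $c_t^{\cD}\in H^{2t}_{\cD}(M,\Z(t))$ which lift
its topological Chern classes. For projective $M$ there is a cycle map
$\CH^t(M)\to H^{2t}_{\cD}(M,\Z(t))$ sending $c_t$ to $c_t^{\cD}$. Its kernel
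consists of the homologically trivial classes with zero Abel--Jacobi invariant.
For zero-cycles, the Abel--Jacobi map is $\alb$. See \cite[\S\S7--8]{EV1}.

We need the definition of $c_t^{\cD}$ by universal classes \cite[1.7]{Be}, written
in the manner of Gillet \cite{Gi}. For a sheaf $\cR$ of commutative rings on $M$,
let $C(\cR)$ be the sheafification of the integral bar complex
$U\mapsto C_\bullet(\GL(\cR(U)))$. Its stalk at $x$ computes
$H_*(\GL(\cR_x),\Z)$. Let $P$ be a locally free $\cR$-module of rank $r$, with
transition matrices $g_{ab}$ on an open cover $(U_a)$. The \v Cech chain complex,
made of the sheaves $\Z_{U_{a_0}\cap\dots\cap U_{a_p}}$ extended by zero, resolves
the constant sheaf $\Z$. It maps to $C(\cR)$ by
$(a_0,\dots,a_p)\mapsto[g_{a_0a_1}|\cdots|g_{a_{p-1}a_p}]$. This defines a
morphism
\[
\xi_P:\Z\to C(\cR)
\]
in the derived category of abelian sheaves on $M$. It depends only on the
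isomorphism class of $P$, since two trivializing covers are both contained in
their disjoint union. It commutes with extension of scalars, and dual frames give
\begin{equation}\label{dual}
\xi_{P^\vee}=\iota\circ\xi_P.
\end{equation}

Let $\Gamma^\bullet(U)$ be the complex of sections of the Godement resolution of
$\Z(t)_{\cD}$ on a complex manifold $U$; it is functorial in $U$. The universal
Chern class on the simplicial manifold $B_\bullet\GL_r(\C)$ is represented by a
cocycle $(\gamma_p)$, with $\gamma_p\in\Gamma^{2t-p}(\GL_r(\C)^p)$. These classes
are compatible as $r$ varies, and restriction to a closed submanifold is
surjective on $\Gamma^\bullet$, so the cocycles can be chosen compatibly too.
With the usual signs, $[g_1|\cdots|g_p]\mapsto(g_1,\dots,g_p)^*\gamma_p$ defines
a morphism $\gamma:C(\cO)\to\Z(t)_{\cD}[2t]$. For a holomorphic bundle $P$, the
definition of the Chern class is
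\begin{equation}\label{chern}
c_t^{\cD}(P)=\gamma\circ\xi_P.
\end{equation}
If the $g_i$ are constant, the map $(g_1,\dots,g_p)$ factors through a point, and
$\Gamma^\bullet(\mathrm{pt})\simeq\C/\Z(t)[-1]$. Hence the restriction of
$\gamma$ to the constant complex $C(\Q)$ factors as
\begin{equation}\label{const}
C(\Q)\xrightarrow{\ \hat c_t\ }\C/\Z(t)[2t-1]\longrightarrow\Z(t)_{\cD}[2t],
\end{equation}
where the first arrow is given by a class
\[
\hat c_t\in H^{2t-1}(\GL(\Q),\C/\Z(t))=\Hom\big(H_{2t-1}(\GL(\Q),\Z),\C/\Z(t)\big).
\]
The equality holds because $\C/\Z(t)$ is divisible. On $\GL_r(\Q)$, the Bockstein
of $\hat c_t$ is, up to sign, the topological Chern class of the standard
representation.

\subsection{The Adams--Riemann--Roch theorem}

Let $W$ be smooth and quasi-projective over $K$, and let $k\geqslant1$. The Adams
operation $\psi^k$ is the natural ring endomorphism of $K_0(W)$ with
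$\psi^k(L)=L^k$ for line bundles $L$. Bott's class is the natural homomorphism
$\theta^k:K_0(W)\to K_0(W)[1/k]^\times$ with $\theta^k(L)=1+L+\dots+L^{k-1}$. For
$x\in K_0(W)$ and a vector bundle $P$, the splitting principle gives
\begin{equation}\label{split}
c_t(\psi^kx)=k^tc_t(x),\qquad
\psi^k(\Lambda_{-1}P)=\theta^k(P)\,\Lambda_{-1}P,
\end{equation}
where $\Lambda_{-1}P=\sum_p(-1)^p[\Lambda^pP]$.

\begin{theorem}[Adams--Riemann--Roch]\label{arr}
For $x\in K_0(X)$, one has in $K_0(Y)[1/k]$
\[
\psi^k(f_*x)=f_*\big(\theta^k(f^*\Omega^1_Y-\Omega^1_X)\,\psi^k(x)\big).
\]
\end{theorem}

This holds for any projective morphism of smooth quasi-projective schemes; see
\cite[V, \S7]{FL}.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Proof of Theorem \ref{key} and of (a)}

Let $M$, $E$ and $V$ be as in Theorem \ref{key}. View $\cO=\cO_M$ as a sheaf of
$\Q$-vector spaces, write $[h]$ for the element of degree one of $\Sym_\Q(\cO)$
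defined by a function $h$, and put
\[
\cA:=\Sym_\Q(\cO)/([1]-1).
\]
There are homomorphisms of sheaves of rings $\Q\to\cA\to\cO$, the second sending
$[h]$ to $h$. The stalk $\cA_x$ is the polynomial ring over $\Q$ on a basis of a
complement of $\Q$ in $\cO_x$.

\begin{lemma}\label{poly}
There is a locally free $\cA$-module $P$ with $P\otimes_\cA\cO\simeq\overline V$
and $P\simeq P^\vee$.
\end{lemma}

\begin{proof}
On a polydisc $U$ as in subsection \ref{ss}, imitate \eqref{frame} and put
\[
\tilde v:=\exp\Big(-\sum_a[\ell_a]L_a\Big)v.
\]
The exponential is a finite sum. A turn around $z_a=0$ replaces $[\ell_a]$ by
$[\ell_a+1]=[\ell_a]+1$ and $v$ by $\exp(L_a)v$. So $\tilde v$ is single-valued,
and as $v$ runs through a basis the $\tilde v$ form a frame of $V\otimes_\Q\cA$
on $U\setminus E$. Let $P_U$ be the $\cA$-module that they generate in the direct
image of this sheaf on $U$.

The $\tilde v$ are a basis of $P_U$, because $\cA$ has no non-zero section
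supported in $E$. Indeed, a non-zero germ of $\cA$ is a non-zero polynomial in
$[h_1],\dots,[h_n]$, for germs $1,h_1,\dots,h_n$ linearly independent over $\Q$.
By the identity theorem, these remain independent at all nearby points.

The stalk of $P_U$ at $x\in U$ does not depend on the chart. To see this, note
that for $h\in\cO_x$ the matrix $\exp([h]L_a)$ is invertible over $\cA_x$ and
commutes with all the $L_b$. Since $[\,\cdot\,]$ is additive, the stalk is
unchanged if we add to $\ell_a$ a function holomorphic at $x$. We may thus omit
the indices with $z_a(x)\neq0$. The other indices correspond to the branches of
$E$ at $x$. Each branch determines $L_a$, and it determines $z_a$ up to a unit,
hence $\ell_a$ up to an element of $\cO_x$.

The $P_U$ therefore glue to a locally free module $P(V)$, functorial in $V$. The
map $\cA\to\cO$ takes $\tilde v$ to \eqref{frame}, so
$P(V)\otimes_\cA\cO\simeq\overline V$. Passing to $V^\vee$ replaces $L_a$ by
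$-L_a^{\top}$, so dual bases give dual frames. Thus
$P(V)^\vee\simeq P(V^\vee)\simeq P(V)$.
\end{proof}

The number $N_t$ enters through an observation that goes back to Adams \cite{Ad}.

\begin{lemma}\label{arith}
Let $z$ be an element of finite order in an abelian group, and let $m\geqslant1$.
If $(k^t-1)z=0$ for all $k\geqslant1$ prime to $m$, then $N_tz=0$.
\end{lemma}

\begin{proof}
Let $p^a>1$ be a prime power dividing the order of $z$. The integers $k$ above
represent all units modulo $p^a$, so the exponent of $(\Z/p^a)^\times$ divides
$t$. For odd $p$ this exponent is $(p-1)p^{a-1}$. For $p=2$ and $a\geqslant2$ it
is even and divisible by $2^{a-2}$. In every case $p^a\mid N_t$.
\end{proof}

\begin{lemma}\label{univ}
There is a class $b\in H^{2t-1}(\GL(\Q),\C/\Z(t))$ with
$N_t\hat c_t=b\circ(1-\iota)$.
\end{lemma}

\begin{proof}
Since $\C/\Z(t)$ is an injective abelian group, it suffices to show that
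$N_t\hat c_t$ vanishes on the kernel of $1-\iota$ in $H_{2t-1}(\GL(\Q),\Z)$. By
Theorem \ref{borel}, this kernel is a torsion group. An element of it is thus
represented by a cycle $z$ of some $\GL_r(\Q)$ such that $nz=\partial w$, for a
chain $w$ and an integer $n\geqslant1$.

Lift a cocycle representing $\hat c_t$ to a $\C$-valued cochain $\varphi$. Then
$c:=\varphi\circ\partial$ has values in $\Z(t)$ and represents, up to sign, the
Chern class of the standard representation. Modulo $n$, that class is the \'etale
Chern class, in $H^{2t}(\GL_r(\Q),\mu_n(\C)^{\otimes t})$, of the equivariant
bundle $\C^r$ on $\Spec\C$ \cite{Gr}. This bundle comes from $\Spec\Q$, so the
class is fixed by all automorphisms of $\C$. For each $k$ prime to $n$, one of
these acts on $\mu_n(\C)^{\otimes t}$ by $k^t$. By Lemma \ref{arith}, $N_tc$ is a
coboundary modulo $n$. As $w$ is a cycle modulo $n$, we get
\[
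nN_t\,\varphi(z)=N_t\,c(w)\in n\Z(t).
\]
Hence $N_t\hat c_t(z)=0$.
\end{proof}

{\it We can now prove Theorem \ref{key}.} By Theorem \ref{quillen}, applied to the
stalks, the map $q:C(\Q)\to C(\cA)$ is a quasi-isomorphism. With $P$ as in Lemma
\ref{poly}, put
\[
\eta:=q^{-1}\circ\xi_P:\Z\to C(\Q).
\]
Since $P\simeq P^\vee$ and $q$ commutes with $\iota$, equation \eqref{dual} gives
$\iota\circ\eta=\eta$. Since $P\otimes_\cA\cO\simeq\overline V$, the composite of
$\eta$ with $C(\Q)\to C(\cO)$ is $\xi_{\overline V}$. By \eqref{chern} and
\eqref{const}, the class $c_t^{\cD}(\overline V)$ is therefore the image of
$\hat c_t\circ\eta\in H^{2t-1}(M,\C/\Z(t))$. Finally, Lemma \ref{univ} gives
\[
N_t\,\hat c_t\circ\eta=b\circ(1-\iota)\circ\eta=0,
\]
which proves the theorem.

{\it We deduce (a).} Let $K=\C$. The local system $V$ of Theorem \ref{GM} is
self-dual, by the hard Lefschetz theorem and Poincar\'e duality, applied
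fibrewise to each component of $X$. Theorem \ref{key} gives
\begin{equation}\label{van}
N_t\,c_t^{\cD}(\cH^j)=0\quad\text{in }H^{2t}_{\cD}(Y(\C),\Z(t)).
\end{equation}
The image of this equation in singular cohomology is (a).

\subsection{Proof of (b) \& (c)}\label{bc}

For $K=\C$, equation \eqref{van} with $t=d$ says that $N_d\,c_d(\cH^j)$ has degree
zero and trivial Albanese image. In general, all our data descend to an
algebraically closed subfield $F\subset K$ of finite transcendence degree over
$\Q$, which we embed in $\C$. The bundles $\cH^j$, their Chern classes and the
Albanese map commute with these extensions of scalars, and $\Alb(Y_F)(F)$ injects
into $\Alb(Y_F)(\C)$. So (b) holds over $F$, and hence over $K$.

By Rojtman's theorem \cite{Ro}, $\alb$ is injective on $\CH^d(Y)_{\rm tors}$. This
gives (c).

\subsection{Proof of (d) \& (e)}

Call $x\in K_0(Y)$ \emph{invariant} if there is an $m\geqslant1$ such that
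$\psi^kx=x$ in $K_0(Y)[1/k]$ for all $k\geqslant1$ prime to $m$. The invariant
classes form a subgroup.

\begin{lemma}\label{inv}
If $x$ is invariant, then $N_t\,c_t(x)=0$.
\end{lemma}

\begin{proof}
The total Chern class is a homomorphism from $K_0(Y)$ to the multiplicative group
$1+\bigoplus_{i>0}\CH^i(Y)[1/k]$, which has no $k$-torsion. So by \eqref{split},
for $k$ prime to $m$, a power of $k$ kills $(k^t-1)c_t(x)$. In particular $c_t(x)$
has finite order $n$, and $(k^t-1)c_t(x)=0$ for $k$ prime to $mn$. Lemma
\ref{arith} applies.
\end{proof}

{\it We start with (d).} Put $e:=\Lambda_{-1}\omega$. The spectral sequence of
subsection \ref{ss} gives $f_*e=\sum_i(-1)^i[\cH^i]$, and we claim that this class
is invariant. Let $D_a$ and $E_i$ be the components of $D$ and $E$. The residue
sequences for $D$ and $E$ give
\[
\delta:=[\omega]+f^*[\Omega^1_Y]-[\Omega^1_X]
=\sum_a[\cO_{D_a}]-\sum_i[\cO_{f^*E_i}].
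\]
By Theorem \ref{arr} and \eqref{split}, we have
$\psi^k(f_*e)=f_*(\theta^k(\delta)\,e)$. It is therefore enough to show that
$(\theta^k(\delta)-1)\,e=0$ in $K_0(X)[1/k]$.

Each $D_a$ occurs in exactly one $f^*E_i$, with multiplicity one. Let $\Sigma$ be
the union of the $D_a\cap D_b$, where $D_a\neq D_b$ occur in the same $f^*E_i$.
Outside $\Sigma$, each $f^*E_i$ is the disjoint union of its components, so
$\delta$ and $\theta^k(\delta)-1$ restrict to zero there. By the localization
sequence for coherent sheaves, $\theta^k(\delta)-1$ is a $\Z[1/k]$-linear
combination of classes $[\cO_Z]$, where each $Z$ is integral and lies in one of
these $D_a\cap D_b$. The surjection
\[
\Res_{D_a}-\Res_{D_b}:\Omega^1_X(\log D)|_Z\to\cO_Z
\]
kills $f^*\Omega^1_Y(\log E)$. Indeed, if $y$ is a local equation of a component
of $E$, the two residues of $f^*(dy/y)$ are both $1$ or both $0$. We obtain a
surjection $\omega|_Z\to\cO_Z$. Its Koszul complex is exact, so
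$[\cO_Z]\,e=0$. This proves the claim, and Lemma \ref{inv} gives (d).

{\it We turn to (e).} The next lemma will also serve for (f).

\begin{lemma}\label{finite}
Let $Y'\to Y$ be a finite \'etale Galois cover with group $G$, and let $\rho$ be a
representation of $G$ over $\Q$. Then the class of the associated vector bundle on
$Y$ is invariant.
\end{lemma}

\begin{proof}
The formation of associated bundles respects sums, tensor products and exterior
powers, and hence Adams operations. If $\chi$ is the character of $\rho$, that of
$\psi^k\rho$ is $g\mapsto\chi(g^k)$. For $k$ prime to $\#G$, the number
$\chi(g^k)$ is a Galois conjugate of $\chi(g)\in\Q$. So $\psi^k\rho=\rho$.
\end{proof}

As $f$ is proper and flat with geometrically reduced fibres, $\Spec f_*\cO_X$ is
finite \'etale over $Y$ \cite[X, 1.2]{SGA1}. Thus $\cH^0=f_*\cO_X$ is associated
with a permutation representation, and its class is invariant. Under the
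hypotheses of the second assertion, $\cH^j=0$ for $j>2$, and duality gives
$\cH^2=R^1f_*\omega\simeq(\cH^0)^\vee\simeq\cH^0$. Hence $[\cH^2]$ and
$[\cH^1]=2[\cH^0]-f_*e$ are invariant too. Lemma \ref{inv} gives both assertions.

\subsection{Proof of (f)}

Let $G$ be the monodromy group of $R^jf(\C)_*\Q$, and $\rho$ its representation on
a fibre. By Riemann's existence theorem, $G$ is the group of a finite \'etale
cover $Y'\to Y$. The bundle associated with $\rho$ has a flat connection, which is
regular because it becomes trivial on $Y'$. The Gauss--Manin connection on $\cH^j$
is regular as well \cite[II, 7.9]{De}, and has the same monodromy. An algebraic
bundle with a regular flat connection is determined by its monodromy
\cite[II, 5.9]{De}, so the two bundles are isomorphic. Lemmas \ref{finite} and
\ref{inv} give (f).

\subsection{Proof of (g) \& (h)}

First let $K=\C$. By \eqref{van}, the torsion class $N_t\,c_t(\cH^j)$ is
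homologically trivial and has zero Abel--Jacobi invariant. On homologically
trivial torsion classes, $\lambda^t$ coincides with the Abel--Jacobi map, the
torsion of the intermediate Jacobian being viewed as a subgroup of
$H^{2t-1}(Y(\C),\Q/\Z(t))$ \cite[Prop.~3.7]{Bl}. This proves (g) over $\C$.

For general $K$, take $F$ as in subsection \ref{bc}, large enough that
$c_t(\cH^j)$ is already torsion over $F$. Bloch's construction commutes with
extensions of algebraically closed fields, and such extensions do not change the
target of $\lambda^t$. So (g) passes from $\C$ to $F$, and then to $K$.

Finally, $\lambda^2$ is injective \cite[\S1.2, Cor.~4]{CSS}, so (h) is the case
$t=2$ of (g).

\begin{thebibliography}{99}\small

\bibitem{Ad} J.~F. Adams, \emph{On the groups $J(X)$, II}, Topology {\bf 3}
(1965).

\bibitem{Be} A.~Beilinson, \emph{Higher regulators and values of $L$-functions},
J. Soviet Math. {\bf 30} (1985).

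\bibitem{BZ} E.~Bishop and M.~R. Zeng, \emph{The order of the top Hodge class on
$\mathcal A_g$ and $\mathcal M_g$}, arXiv:2612.39762.

\bibitem{Bi} J.-M. Bismut, \emph{Eta invariants, differential characters and flat
vector bundles}, with an appendix by K.~Corlette and H.~Esnault, Chinese Ann.
Math. Ser. B {\bf 26} (2005).

\bibitem{Bl} S.~Bloch, \emph{Torsion algebraic cycles and a theorem of Roitman},
Compositio Math. {\bf 39} (1979).

\bibitem{Bo} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann.
Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974).

\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and C.~Soul\'e,
\emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J.
{\bf 50} (1983).

\bibitem{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers
r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{EV1} H.~Esnault and E.~Viehweg, \emph{Deligne--Beilinson cohomology}, in
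Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988.

\bibitem{EV2} H.~Esnault and E.~Viehweg, \emph{Chern classes of Gauss--Manin
bundles of weight 1 vanish}, $K$-Theory {\bf 26} (2002).

\bibitem{FH} F.~T. Farrell and W.~C. Hsiang, \emph{On the rational homotopy groups
of the diffeomorphism groups of discs, spheres and aspherical manifolds}, Proc.
Sympos. Pure Math. {\bf 32}, Part 1 (1978).

\bibitem{FL} W.~Fulton and S.~Lang, \emph{Riemann--Roch algebra}, Springer, 1985.

\bibitem{FM} W.~Fulton and R.~MacPherson, \emph{Characteristic classes of direct
image bundles for covering maps}, Ann. of Math. {\bf 125} (1987).

\bibitem{vdG} G.~van der Geer, \emph{Cycles on the moduli space of abelian
varieties}, in Moduli of curves and abelian varieties, Vieweg, 1999.

\bibitem{Gi} H.~Gillet, \emph{Riemann--Roch theorems for higher algebraic
$K$-theory}, Adv. Math. {\bf 40} (1981).

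\bibitem{Gr} A.~Grothendieck, \emph{Classes de Chern et repr\'esentations
lin\'eaires des groupes discrets}, in Dix expos\'es sur la cohomologie des
sch\'emas, North-Holland, 1968.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
(SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Il} L.~Illusie, \emph{R\'eduction semi-stable et d\'ecomposition de
complexes de de Rham \`a coefficients}, Duke Math. J. {\bf 60} (1990).

\bibitem{IKN} L.~Illusie, K.~Kato and C.~Nakayama, \emph{Quasi-unipotent
logarithmic Riemann--Hilbert correspondences}, J. Math. Sci. Univ. Tokyo {\bf 12}
(2005).

\bibitem{IS1} J.~N. Iyer and C.~Simpson, \emph{Regulators of canonical extensions
are torsion: the smooth divisor case}, arXiv:0707.0372.

\bibitem{IS2} J.~N. Iyer and C.~Simpson, \emph{Torsion of extended Chern--Simons
classes for canonical extensions of flat bundles}, arXiv:2608.20877.

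\bibitem{KN} K.~Kato and C.~Nakayama, \emph{Log Betti cohomology, log \'etale
cohomology, and log de Rham cohomology of log schemes over $\C$}, Kodai Math. J.
{\bf 22} (1999).

\bibitem{Ka} N.~Katz, \emph{The regularity theorem in algebraic geometry}, Actes
du Congr\`es International des Math\'ematiciens (Nice, 1970), tome 1.

\bibitem{MR} V.~Maillot and D.~R\"ossler, \emph{Une conjecture sur la torsion des
classes de Chern des fibr\'es de Gauss--Manin}, Publ. Res. Inst. Math. Sci.
{\bf 46} (2010); arXiv:0812.0271.

\bibitem{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann.
of Math. {\bf 81} (1965).

\bibitem{Pi} R.~Pink, \emph{On the order of the reduction of a point on an abelian
variety}, Math. Ann. {\bf 330} (2004).

\bibitem{Qu} D.~Quillen, \emph{Higher algebraic $K$-theory, I}, in Lecture Notes in
Math. 341, Springer, 1973.

\bibitem{Re} A.~Reznikov, \emph{All regulators of flat bundles are torsion}, Ann.
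of Math. {\bf 141} (1995).

\bibitem{Ro} A.~A. Rojtman, \emph{The torsion of the group of $0$-cycles modulo
rational equivalence}, Ann. of Math. {\bf 111} (1980).

\bibitem{St} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math.
{\bf 31} (1976).

\end{thebibliography}
\end{document}
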